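# Sharp Limits on Testing and Learning Structural Changes in Ising Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many samples are needed to detect that $s$ edges have changed in an Ising model with $p$ nodes, degrees at most $d$, and edge weights of magnitude between $\alpha$ and $\beta$. The lower bound of Gangrade, Nazer and Saligrama grows as $e^{2\beta d}\log(1+p/s^2)$. We raise the exponential factor to $e^{4\beta(d-1)}$ and give a structure learner that attains it. This determines the optimal exponent for both testing and learning, and shows that a standard upper bound of order $e^{2\beta d}$ is false. Under a mild condition on the weights, we also raise $p/s^2$ to the conjectured $p^2/s^2$. Testing is therefore as hard as learning until $s$ is nearly $p$. In high temperatures we find the sample complexity for all $s$ up to order $pd$: it is $\Theta(\alpha^{-2}\log(1+p/s))$.

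## 1 Introduction

Graphical models are often fitted in order to compare two conditions. The object of interest is then the set of edges that changed, and one may hope that this is cheaper to infer than the whole network. Gangrade, Nazer and Saligrama [GNS20] studied this question for Ising models through two problems. In both, a model $P$ is known, and samples come from a model $Q$ that either equals $P$ or has a graph at least $s$ edges away.

> **Goodness-of-fit (GoF):** *decide which case holds.*
>
> **Error-of-fit (EoF):** *approximately locate the changed edges.*

Their main theorem gives lower bounds of order $e^{2\beta d}\log(1+p/s^2)$ for GoF and $e^{2\beta d}\log(p/s)$ for EoF, up to lower-order factors. Two questions remain. The first is whether the exponent is right. For structure learning (SL), the optimal exponent is recorded as unknown in [LVMC18]. The second is whether testing really becomes easier at $s\approx\sqrt p$. It is conjectured in [GNS20, §3.1] that $p/s^2$ and $p/s$ should be $p^2/s^2$ and $p^2/s$.

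**Contribution.** We improve both parts of the bound, and give matching upper bounds.

1. For every $d\ge4$, the exponential factor can be raised to $e^{4\beta(d-1)}$, even for ferromagnets (Theorem 2).
2. This is optimal. For $\alpha\le 1$, the graph can be learned from $O(e^{4\beta(d-1)}\alpha^{-2}(\log p+\alpha d))$ samples (Theorem 1).
3. Both conjectured lower bounds hold, with the doubled exponent, when $d$ exceeds a constant and $\beta\ge(1+e^{-\beta d})\alpha$ (Theorem 3).
4. For $\beta d\le1/16$, GoF has sample complexity $\Theta(\alpha^{-2}\log(1+p/s))$ (Theorem 7). In this regime the conjectured rate is correct for $s\le p$ and too small for $s\gg p$.

*Technical Novelty.* In earlier low-temperature constructions, a change is exposed as soon as one spin leaves the frozen state. Our changes are invisible unless two spins leave it in the same sample. To hide them among order $p^2$ locations, we connect distinct frozen components without disturbing their marginals. The $\chi^2$-divergence is then governed by the cycles of a random graph.

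### 1.1 Related Work

**Information-Theoretic Lower Bounds.** Frozen cliques were used to bound SL from below in [SW12], and this line was continued in [TSRD14, SC16]. The closest work is [GNS20], whose exponent $2\beta d$ is the largest we know of. We follow its strategy of lifting small widgets to large graphs, but use different widgets and a different lifting lemma.

**Structure Learning Methods.** Following [Bre15], many algorithms learn the graph from $e^{O(\beta d)}\mathrm{poly}(d/\alpha)\log p$ samples [VMLC16, KM17, WSD19]. The guarantee of [VMLC16] has exponent $6\beta d$. For exhaustive search, [SW12, Thm. 3] states the exponent $2\beta d$ with known weights and $4\beta d$ with unknown weights. We show in §3 that the first statement is false, and that the same example affects the proof of the second.

**Testing under Statistical Divergences.** Identity testing in symmetrised KL divergence is studied in [DDK19]. Its lower bound for the uniform null uses a random perfect matching, and our lifting lemma extends that idea to bounded-degree graphs and frozen nulls. A quadratic statistic for high-temperature independence testing appears in [GLP18].

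**Tools from Elsewhere.** Our learner combines a weighted form of the generalised covariance measure [SP20] with Bayesian mixture prediction [YB99]. The lower bounds use matrix scaling [Sin64], the planting trick [AC08], and tree counting of the kind used in cluster expansions [KP86].

## 2 Problem Definitions and Notation

An Ising model is a law $P_\theta(x)\propto\exp(\sum_{i<j}\theta_{ij}x_ix_j)$ on $\{\pm1\}^p$. Its graph $G(P_\theta)$ consists of the pairs with $\theta_{ij}\neq0$. The class $\mathcal I=\mathcal I_d(\alpha,\beta)$ contains the models with degrees at most $d<p$ and with $\alpha\le|\theta_{ij}|\le\beta$ on every edge. We write
$$A_s(P)=\{Q\in\mathcal I:|G(P)\triangle G(Q)|\ge s\}.$$
The letters $c,C,K$ denote positive absolute constants, with $K$ large. The values of $c$ and $C$ may change between lines.

### 2.1 Problem Definitions

We use the sample complexities of [GNS20], taken over the whole class $\mathcal I$.

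**Goodness-of-Fit Testing.** $n_{\rm GoF}(s)$ is the least $n$ such that, for every $P\in\mathcal I$, some $n$-sample test of $P$ against $A_s(P)$ has false alarm probability plus worst-case miss probability at most $1/4$.

**Error-of-Fit Recovery.** For $s\ge2$, $n_{\rm EoF}(s)$ is the least $n$ for which an estimator knowing $P$ finds $G(P)\triangle G(Q)$ with fewer than $(s-1)/2$ errors. It must do so with probability at least $7/8$ for all $P\in\mathcal I$ and $Q\in\{P\}\cup A_s(P)$.

**Structure Learning.** $n_{\rm SL}$ is the least $n$ for which $G(Q)$ can be recovered exactly with probability at least $7/8$, for all $Q\in\mathcal I$.

A structure learner solves the other two problems, so $n_{\rm GoF}(s)$ and $n_{\rm EoF}(s)$ are at most $n_{\rm SL}$. Our benchmark is the following bound, proved in Appendix A.

**Theorem 1.** *If $d\ge2$ and $\alpha\le1$, then*
$$n_{\rm SL}\le C\,\frac{e^{4\beta(d-1)}}{\alpha^2}\,(\log p+\alpha d).$$

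## 3 Lower Bounds for GoF and EoF over $\mathcal I_d(\alpha,\beta)$

The proofs for this section are in Appendix B. The first bound places no condition on the weights.

**Theorem 2.** *If $4\le d\le p/2$ and $s\le p/K$, then*
$$n_{\rm GoF}(s)\ge c\,\frac{e^{4\beta(d-1)}}{\sinh^2(2\alpha)}\log\Big(1+\frac p{s^2}\Big),\qquad n_{\rm EoF}(s)\ge c\,\frac{e^{4\beta(d-1)}}{\sinh^2(2\alpha)}\log\frac ps .$$
*This holds even if all edge weights are required to lie in $\{\alpha,\beta\}$.*

Since $\sinh2\alpha\le2e^{2\beta}\tanh\alpha$, the prefactor is at least $c\,e^{4\beta(d-2)}/\tanh^2\alpha$. Theorem 2 thus implies Theorems 3 and 5 of [GNS20], up to the values of absolute constants. The next bound also improves the logarithm, and allows up to order $pd$ changes.

**Theorem 3.** *Let $k=\lceil20s/p\rceil$. If $Kk\le d\le p/K$ and $\beta\ge(1+e^{-\beta d})\alpha$, then*
$$n_{\rm GoF}(s)\ge c\,\frac{e^{4\beta(d-10k)}}{\alpha^2}\log\Big(1+\frac{p^2}{s^2}\Big),\qquad n_{\rm EoF}(s)\ge c\,\frac{e^{4\beta(d-10k)}}{\alpha^2}\log\frac{p^2}s .$$
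*If also $\beta d\ge\log d$, then the first bound holds with $p/s$ in place of $p^2/s^2$.*

Combining the three theorems gives sharp rates.

**Corollary 4.** *Let $4\le d\le p/K$ and $\alpha\le\min\{1,(\log p)/d\}$. Then, up to absolute constants,*
$$n_{\rm SL}\asymp e^{4\beta(d-1)}\alpha^{-2}\log p .$$
*Fix $\eta>0$ and let $2\le s\le p/K$. Up to constants depending only on $\eta$:*

- *$n_{\rm EoF}(s)\asymp n_{\rm SL}$ for $s\le p^{1-\eta}$;*
- *$n_{\rm GoF}(s)\asymp n_{\rm SL}$ for $s\le p^{1/2-\eta}$;*
- *$n_{\rm GoF}(s)\asymp n_{\rm SL}$ for $s\le p^{1-\eta}$, provided $d\ge K$ and $(1+e^{-\beta d})\alpha\le\beta\le1$.*

**Counterpoint to Earlier Upper Bounds.** Take $\alpha=\beta=1$ and $p=Kd$. All edges in Theorem 2 then have weight $1$, so the weights are known, and yet learning needs $\Omega(e^{4d})$ samples. Theorem 3(a) of [SW12], and its extension in [GNS20, Thm. 2], assert that $O(de^{2d}\log d)$ samples suffice. Both are therefore false as stated.

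One pair of models is enough to see this. Proposition 13 gives two models with different graphs at total variation distance at most $2^8e^{-4\beta(d-1)}$. This pair also violates the correlation gap of order $e^{-2\beta d}$ in [SW12, Lemma 6], on which the unknown-weights bound of that paper rests. The lower bounds in both papers are unaffected. Corollary 4 restores the conclusion of [GNS20] that testing small changes is as hard as learning.

### 3.1 Proof Technique

Our low-temperature nulls are disjoint unions of *blocks*. A block has $r$ mutually non-adjacent *hubs* and $u$ *cells*. The cells are disjoint copies of a small Ising model, and every hub is joined to every cell node with weight $\beta$.

Let $M$ be the sum of the hub spins, and let $z(M)$ be the partition function of one cell in the external field $\beta M$. Given the hubs, the cells are independent. The following estimate holds at every temperature.

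**Lemma 5 (Freezing).** *For $0\le j\le u$, $\ \mathbb E[z(M)^{-j}]\le\big(2^{r/u}/z(r)\big)^j$.*

*Proof.* A hub configuration has probability $z(M)^u/Z$, where $Z\ge z(r)^u$. Hence $\mathbb E[z(M)^{-u}]=2^r/Z\le2^r/z(r)^u$. Jensen's inequality gives the claim for smaller $j$. ∎

Each change we make adds $\pm\alpha(x_1-x_3)(x_2-x_4)$ to the energy, for four cell nodes. This term vanishes unless two of the four spins oppose their hubs, an event whose probability is about $e^{-4\beta d}$. For Theorem 2 the four nodes lie in one cell. For Theorem 3 the two pairs lie in different blocks, which we handle through the following abstraction.

**Definition.** A *port system* for $P$ consists of $N$ functions $D_a(X)\in\{0,\pm1\}$, grouped into blocks of size $u$, with these properties under $P$:

1. Distinct blocks are independent.
2. The joint law is unchanged if any single $D_a$ is negated.
3. $\mathbb ED_a^2=q$ for all $a$, and $\mathbb E\prod_{a\in S}D_a^2\le\bar q^{|S|}$ for all sets $S$.

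Fix $t,t'\ge0$. To a *link* $e=\{a,b\}$ with sign $\sigma_e\in\{\pm1\}$ we attach the factor
$$\psi_e=1+\sigma_et\,D_aD_b+t'(D_a^2-q)(D_b^2-q),\tag{1}$$
which we assume is positive. For a signed multigraph $H$ on the ports, set
$$Z(H)=\mathbb E_P\prod_{e\in H}\psi_e,\qquad Q_H=\frac{P\prod_{e\in H}\psi_e}{Z(H)}.$$
Let $\mathcal H$ be the set of signed simple graphs with $s$ links, degrees at most $k$, and no link inside a block.

**Lemma 6 (Lifting).** *Define*
$$\zeta=8\bar q(1+t)^k(1+t')^k,\qquad\gamma=t\zeta,\qquad\gamma'=t'\zeta(1+u\zeta).$$
*Suppose $u+k\le N/4$, $s\le kN/4$ and $k(\gamma+\gamma')\le1/4$.*

*(a) If $e^{4n\gamma'^2}\cosh(4n\gamma^2)\le1+N^2/(200s^2)$, then some mixture $\bar Q$ of $\{Q_H^{\otimes n}:H\in\mathcal H\}$ has $\chi^2(\bar Q\|P^{\otimes n})\le1$.*

*(b) Every $H\in\mathcal H$ has $\mathrm{KL}(Q_H\|P)\le10s(\gamma^2+\gamma'^2)/\min\psi$.*

The form of (1) ensures that a link preserves the marginals of the blocks it joins. This matters because a marginal shift repeated at $s\gg\sqrt p$ places can be detected by averaging. To reach this form, we slightly strengthen an existing edge at each end of a link. The condition $\beta\ge(1+e^{-\beta d})\alpha$ leaves room for that adjustment.

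## 4 Testing in High Temperatures

The tests in [GNS20] handle trees, deletions in forests, and deletions in high-temperature ferromagnets. Testing general large changes is posed there as the main open problem on upper bounds. We solve it in high temperatures, for arbitrary signs and arbitrary edits. The proof is in Appendix C.

**Theorem 7.** *If $\beta d\le1/16$, $4\le d\le p/K$ and $1\le s\le pd/32$, then*
$$\frac c{\alpha^2}\log\Big(1+\frac ps\Big)\le n_{\rm GoF}(s)\le\frac C{\alpha^2}\log\Big(1+\frac ps\Big).$$

This is the analogue of the detection rate for an $s$-sparse Gaussian mean in dimension $p^2$ [CCT17]. We show that weights and correlations are comparable in every $\ell_r$ norm. The test estimates the $r$-th power of the $\ell_r$ distance between correlations, with $r\approx\max\{2,\log(p/s)\}$, and adds a maximum test. Combinations of this type appear in [HXWP21].

## 5 Discussion

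Testing and learning share the exponent $4\beta(d-1)$. Under the conditions of Corollary 4, testing can save more than a constant factor only when $s\ge p^{1-o(1)}$.

Several gaps remain. Our bounds on $n_{\rm SL}$ differ by the factor $1+\alpha d/\log p$, and we have not determined the dependence on $\alpha$ for $\alpha>1$. Theorem 3 excludes $\alpha=\beta$. When $\beta d>1/16$ and $s\ge p^{1-o(1)}$, we have no test that matches it. Finally, the learner of Theorem 1 enumerates neighbourhoods, and we do not know whether an efficient algorithm attains its exponent.

# Appendices

## A Appendix to §2

We prove Theorem 1. With $C_1$ a large constant, set
$$\varepsilon=e^{-2\beta(d-1)},\qquad\Omega=1+\beta d,\qquad\delta=\frac1{24p^2},\qquad n=\Big\lceil\frac{C_1(\log p+\alpha d)}{\alpha^2\varepsilon^2}\Big\rceil.$$

Each pair $\{i,j\}$ is examined separately. Let $Y$ denote the other $p-2$ spins, and let $\theta=\theta_{ij}$. Given $Y$, the pair has law proportional to $\exp(\theta x_ix_j+h_ix_i+h_jx_j)$, where $h_i$ and $h_j$ are linear in $Y$. Write
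$$m_i=\mathbb E[X_i\mid Y],\qquad v_i=1-m_i^2,\qquad\rho=\mathrm{Cov}(X_i,X_j\mid Y).$$

Samples are indexed by $l$, and $\mathbb E_l$ conditions on the first $l-1$ samples and on $Y^l$. We use the following form of Freedman's inequality. Let $\xi_l$ be a function of the first $l$ samples, and let $\lambda>0$ satisfy $\lambda|\xi_l|\le1$. Then, with probability at least $1-2\delta$,
$$\Big|\sum_l(\xi_l-\mathbb E_l\xi_l)\Big|\le\lambda\sum_l\mathbb E_l\xi_l^2+\frac{\log(1/\delta)}\lambda.\tag{2}$$
This follows from $\mathbb E_le^{\pm\lambda\xi_l}\le\exp(\pm\lambda\mathbb E_l\xi_l+\lambda^2\mathbb E_l\xi_l^2)$ and Markov's inequality.

### A.1 The Signal of an Edge

**Lemma 8.** *If $\theta=0$ then $\rho=0$. Otherwise $\rho$ has the sign of $\theta$, and*
$$|\rho|\ge\alpha\varepsilon(\max\{v_i,v_j\}+\varepsilon)/16.$$

*Proof.* The first claim is conditional independence. For the second, we may assume $\theta>0$ by negating $X_j$. Since $\{i,j\}$ is an edge, $e^{2|h_i|}$ and $e^{2|h_j|}$ are at most $1/\varepsilon$.

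Let $w_{\pm\pm}$ be the four conditional probabilities, and let $\pi=w_{++}w_{--}$. Then
$$\rho=4(w_{++}w_{--}-w_{+-}w_{-+})=4(1-e^{-4\theta})\pi\ge2\alpha\pi.$$
The normalising constant is at most $4e^{\theta+|h_i|+|h_j|}$, so $\pi\ge\varepsilon^2/16$. Also
$$v_i=4\pi(1+e^{-2\theta-2h_j})(1+e^{-2\theta+2h_j})\le16\pi/\varepsilon.$$
Hence $v_i+\varepsilon\le32\pi/\varepsilon$, and the same holds for $j$. ∎

### A.2 Predicting a Spin

We have $m_i=\tanh g(Y)$, where
$$g=h_i+\tfrac12\log\frac{\cosh(h_j+\theta)}{\cosh(h_j-\theta)},\qquad|g|\le\beta d.$$
The function $g$ is $1$-Lipschitz in each of the at most $2d$ non-zero weights at $i$ or $j$. Round these weights towards zero to multiples of $1/(4dn)$. This changes $g$ by at most $1/(2n)$, and changes each log-probability of $X_i$ given $Y$ by at most $1/n$. The rounded functions form a known set $\mathcal N$ of size at most $(16pn\Omega)^{2d}$, and they all satisfy $|g|\le\beta d$.

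Put the uniform prior on $\mathcal N$, and update it using the conditional likelihoods of $X_i$ given $Y$. Let $\hat m_i^l$ be the predictive mean of $X_i^l$ given $Y^l$ and the earlier samples. Define $\hat m_j^l$ in the same way. Suppressing $l$, set
$$\hat v_i=1-\hat m_i^2,\qquad\chi_i=\frac{(m_i-\hat m_i)^2}{\hat v_i+\varepsilon},\qquad\chi=\chi_i+\chi_j.$$

**Lemma 9.** *If $C_1$ is large enough, then $\sum_l\chi^l\le10^{-4}\alpha\varepsilon n$ with probability at least $1-4\delta$.*

*Proof.* Let $\xi_l$ be the log-ratio of the true to the predicted probability of $X_i^l$. Its conditional mean is the divergence $\mathrm{KL}_l$ between these two laws. The predicted probabilities multiply to the average likelihood over $\mathcal N$, so $\sum_l\xi_l\le\log|\mathcal N|+1$.

We have $|\xi_l|\le2\Omega$ and $\mathbb E_le^{-\xi_l}=1$. The inequality $e^{-x}-1+x\ge x^2/(2+|x|)$, valid for all real $x$ (see [VMLC16]), gives $\mathbb E_l\xi_l^2\le4\Omega\,\mathrm{KL}_l$. By (2) with $\lambda=1/(8\Omega)$, with probability at least $1-2\delta$,
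$$\sum_l\mathrm{KL}_l\le2\log|\mathcal N|+2+16\Omega\log(1/\delta).\tag{3}$$

We next compare $\chi_i$ with $\mathrm{KL}$. By symmetry assume $\hat m_i\ge0$. Put $a=(1-m_i)/2$, $b=(1-\hat m_i)/2$ and $\Delta=|a-b|\le1$. Then $\chi_i\le4\Delta^2/(b+\varepsilon)$. Using $(1+x)\log(1+x)-x\ge\frac{|x|}2\log(1+|x|)$ for $x\ge-1$, and then concavity of the logarithm,
$$\mathrm{KL}\ge a\log\frac ab-a+b\ge\frac\Delta2\log\Big(1+\frac\Delta b\Big)\ge\frac{\Delta^2}2\log\Big(1+\frac1b\Big).$$
Since $y\log(1+1/y)$ is increasing,
$$(b+\varepsilon)\log(1+1/b)\ge\varepsilon\log(1+1/\varepsilon)\ge\varepsilon\Omega/3.$$
Thus $\chi_i\le24\,\mathrm{KL}/(\varepsilon\Omega)$. Applying (3) to both spins gives
$$\sum_l\chi^l\le\frac C{\alpha\varepsilon}\Big(\frac{\alpha d}\Omega\log(pn\Omega)+\log p\Big).$$

To bound the bracket, note that
$$\log(pn\Omega)\le C\big(\log p+\Omega+\log C_1+\log(1/\alpha)\big).$$
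Moreover $\alpha d/\Omega\le\min\{1,\alpha d\}$, and $\min\{1,\alpha d\}\log(1/\alpha)\le1+\log d$. So the bracket is at most $C(\log p+\alpha d+\log C_1)$. The claim follows because $\alpha^2\varepsilon^2n\ge C_1(\log p+\alpha d)$. ∎

### A.3 Proof of the Upper Bound on $n_{\rm SL}$

For each sample, define
$$W=[(\hat v_i+\varepsilon)(\hat v_j+\varepsilon)]^{-1/2},\qquad T=W(X_i-\hat m_i)(X_j-\hat m_j).$$
The learner declares $\{i,j\}$ an edge when $|\sum_lT^l|>\alpha\varepsilon n/1000$.

**Noise.** We have $W\le1/\varepsilon$, $|T|\le4/\varepsilon$, and $|\mathbb E_lT-W\rho|=\sqrt{\chi_i\chi_j}\le\chi$. Further,
$$\mathbb E_l(X_i-\hat m_i)^2=\hat v_i+2\hat m_i(\hat m_i-m_i)\le(\hat v_i+\varepsilon)\big(1+2\sqrt{\chi/\varepsilon}\big).$$
The two squared residuals have conditional covariance $4\hat m_i\hat m_j\rho$. Therefore
$$\mathbb E_lT^2\le2+8\chi/\varepsilon+4W|\rho|/\varepsilon.$$
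Apply (2) with $\lambda=10^{-4}\alpha\varepsilon$, together with Lemma 9. For large $C_1$, with probability at least $1-6\delta$,
$$\Big|\sum_lT^l-\sum_lW^l\rho^l\Big|\le\frac12\sum_lW^l|\rho^l|+\frac{\alpha\varepsilon n}{2000}.\tag{4}$$
On this event a non-edge is classified correctly, since it has $\rho=0$.

**Signal.** Suppose $\{i,j\}$ is an edge. By Lemma 9, at least half of the samples have $\chi\le\varepsilon$. For these samples,
$$\hat v_i\le v_i+2\sqrt{\varepsilon(\hat v_i+\varepsilon)}\le v_i+\tfrac12(\hat v_i+\varepsilon)+2\varepsilon.$$
So $\hat v_i+\varepsilon\le6(v_i+\varepsilon)$, and likewise for $j$. Lemma 8 then gives $W|\rho|\ge\alpha\varepsilon/96$. All the $\rho^l$ have the same sign, so (4) yields
$$\Big|\sum_lT^l\Big|\ge\Big(\frac1{384}-\frac1{2000}\Big)\alpha\varepsilon n>\frac{\alpha\varepsilon n}{1000}.$$
By a union bound over pairs, the total error probability is at most $6\delta\binom p2\le1/8$. ∎

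## B Appendix to §3

### B.1 Two Standard Reductions

For GoF we use Le Cam's method. If a mixture of $\{Q^{\otimes n}:Q\in A_s(P)\}$ has $\chi^2$-divergence at most $1$ from $P^{\otimes n}$, then its total variation distance is at most $1/2$. Every test then has risk at least $1/2$, so $n_{\rm GoF}(s)>n$. We move constants out of logarithms using $\log(1+cx)\ge c\log(1+x)$ for $c\le1$.

For EoF we use Fano's inequality in the following form.

**Lemma 10.** *Let $S$ be a random $s$-element set with $\Pr(|S\cap S_0|\ge s/2)\le\vartheta^{s/2}$ for every fixed $s$-element set $S_0$, where $\vartheta\le1/16$. Suppose each value of $S$ has a model $Q_S\in A_s(P)$, with $\mathrm{KL}(Q_S\|P)\le s\kappa$ and $|G(Q_S)\triangle G(Q_{S'})|\ge|S\triangle S'|$. Then $n_{\rm EoF}(s)\ge\log(1/\vartheta)/(8\kappa)$.*

*Proof.* Take a maximal family of values whose pairwise intersections are smaller than $s/2$. By maximality, its size $J$ satisfies $J\ge\vartheta^{-s/2}\ge4$. The corresponding graphs differ in more than $s$ edges, so a successful EoF estimate identifies the model. By Fano's inequality, identification fails with probability at least $1-(ns\kappa+\log2)/\log J$. This is at least $1/4$ when $ns\kappa\le\frac14\log J$. ∎

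### B.2 Proof of Theorem 2

Let $P$ consist of $\lfloor p/2d\rfloor$ copies of the switch widget of §D.1, with the remaining nodes isolated. It has at least $p/28$ cells. For a set $S$ of cells, let $Q_S$ be obtained by switching them. This changes $4|S|$ edges. Since blocks are independent, Proposition 13 gives
$$\mathbb E_P\Big[\frac{Q_SQ_{S'}}{P^2}\Big]\le e^{\kappa|S\cap S'|},\qquad\kappa=2^{10}\sinh^2(2\alpha)e^{-4\beta(d-1)}.$$

Form $s$ disjoint groups of $g=\lfloor p/28s\rfloor\ge64$ cells. Let $S$ contain one uniform cell from each group. The resulting mixture satisfies
$$1+\chi^2\le\Big(1+\frac{e^{n\kappa}-1}g\Big)^s,$$
which is below $2$ when $e^{n\kappa}\le1+g/(2s)$. This proves the GoF bound.

For EoF, we have $\mathrm{KL}(Q_S\|P)\le\log\mathbb E_P[Q_S^2/P^2]\le s\kappa$ and $\Pr(|S\cap S_0|\ge s/2)\le2^sg^{-s/2}$. Apply Lemma 10 with $\vartheta=4/g$. ∎

### B.3 Proof of the Lifting Lemma

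In Steps 1–3, $H$ is a multigraph on the ports with degrees at most $2k$, multiplicities at most $2$, at most $2s$ links, and no link inside a block. Parallel links are distinct objects, and two of them form a cycle.

For $F\subseteq H$, let $V(F)$ be the set of ports it touches, and let $v(F)=|V(F)|$. Let $F^\circ$ be the multigraph obtained from $F$ by contracting each block to a point. We use three terms:

- $F$ is *even* if every port has even degree in $F$.
- $F$ is a *block cycle* if $F^\circ$ is a cycle.
- $F$ is *attached* to a set $S_0$ of ports if each component of $F^\circ$ contains a block that meets $S_0$.

**Step 1: counting attached sets.**

**Lemma 11.** *Let $x,y\ge0$ and $\bar x=2x(1+y)^k$. If $2ky\bar x(1+(u-1)\bar x)\le1/2$, then for every $S_0$,*
$$\sum_{F\text{ attached to }S_0}y^{|F|}x^{|S_0\cup V(F)|}\le\bar x^{|S_0|}.$$

*Proof.* Grow $S=S_0\cup V(F)$ from $S_0$ as follows. If a link of $F$ joins a reached port to a new one, add the new port as its child. Otherwise, since $F$ is attached, some link of $F$ with two new ends meets a block containing a reached port. Add both ends as children of that port. This produces a family tree at each port of $S_0$, which records the links used.

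The unused links of $F$ lie among the at most $k|S|$ links of $H$ inside $S$. Summing over them costs at most $(1+y)^{k|S|}$, which replaces the port weight $x$ by $\bar x/2$.

Let $\Theta_j$ be the largest total weight of the trees of depth at most $j$ at a single root, omitting the root's own weight. Then $\Theta_0=1$. A port has at most $2k$ possible single children and at most $2k(u-1)$ possible pairs. Dropping all disjointness constraints, $\Theta_j\le2$ implies
$$\Theta_{j+1}\le(1+y\bar x)^{2k}(1+y\bar x^2)^{2k(u-1)}\le e^{1/2}<2.$$
So each root contributes at most $2\cdot\bar x/2$. ∎

**Step 2: bounding $Z$ by cycles.** Put $\xi=4\bar q(1+t')^k\le\zeta$ and $\sigma^F=\prod_{e\in F}\sigma_e$. Define
$$\mathcal E(H)=\sum_{\substack{F\neq\emptyset\\ \text{connected, even}}}\sigma^Ft^{|F|}\xi^{v(F)},\qquad\mathcal L(H)=\sum_{L\text{ block cycle}}t'^{|L|}\xi^{v(L)}.$$
We claim that, for independent uniform signs,
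$$1+\big|\mathbb E_\sigma Z(H)^n-1\big|\le\mathbb E_\sigma e^{n\mathcal E(H)+n\mathcal L(H)}.\tag{5}$$

Expanding (1) gives $Z(H)=\sum_{F,F'}\sigma^FT(F,F')$. The sum is over disjoint $F,F'\subseteq H$, and
$$T(F,F')=t^{|F|}t'^{|F'|}\,\mathbb E_P\prod_{\{a,b\}\in F}D_aD_b\prod_{\{a,b\}\in F'}(D_a^2-q)(D_b^2-q).$$
Each touched port contributes a factor of modulus at most $D_a^2+q$. Property 3 therefore gives
$$|T(F,F')|\le t^{|F|}t'^{|F'|}(2\bar q)^{v(F\cup F')}.$$

By property 2, $T(F,F')=0$ unless $F$ is even. By property 1, it also vanishes if a block that misses $V(F)$ meets exactly one link of $F'$. So in a non-zero term, each component of $(F')^\circ$ whose blocks miss $V(F)$ has minimum degree at least two, and contains a cycle.

Choose one block cycle $L_i$ in each such component. These cycles share no ports with each other or with $F$. The rest of $F'$ is attached to $V(F)\cup\bigcup_iV(L_i)$. Sum over that rest using Lemma 11 with $x=2\bar q$ and $y=t'$, and then sum over the cycles. This gives
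$$\sum_{F'}|T(F,F')|\le t^{|F|}\xi^{v(F)}e^{\mathcal L(H)}.\tag{6}$$

Splitting an even $F$ into components shows that $\sigma^Ft^{|F|}\xi^{v(F)}$ is a term in the expansion of $e^{\mathcal E(H)}$. All terms of that expansion are sign monomials with non-negative coefficients, and every sign monomial has mean $0$ or $1$. Hence the terms of $\mathbb E_\sigma Z(H)^n$ have total modulus at most the right side of (5). The term in which all sets are empty equals $1$, so (5) follows.

**Step 3: adding one link.** Let $A$ be the adjacency matrix of $H$. Add a link $e=\{a,b\}$, such that $H+e$ still satisfies the standing assumptions. Then $\mathcal E$ changes by $\sigma_e\Delta$, where $\Delta$ does not depend on $\sigma_e$, and $\mathcal L$ increases by some $\Delta'$. For a matrix $\Gamma$, write
$$R(\Gamma)=\sum_{\ell\ge1}\Gamma(A\Gamma)^\ell.$$

An even set containing $e$ contains a cycle $L$ through $e$. Apply Lemma 11 with singleton blocks, $x=\xi$ and $y=t$. It shows that the connected sets containing $L$ have total weight at most $(t\zeta)^{|L|}$. Thus $|\Delta|\le R(\gamma I)_{ab}$.

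A block cycle passes through each of its blocks using either one port or two. Let $\Gamma'$ have diagonal entries $t'\zeta$, entries $t'\zeta^2$ for distinct ports of one block, and zeros elsewhere. Then $\Delta'\le R(\Gamma')_{ab}$, and $\Gamma'$ has row sums at most $\gamma'$.

Now let $\Gamma$ be symmetric and non-negative, with row sums at most $g\le1/(4k)$. Then $R(\Gamma)=\Gamma AB$, where $B=\sum_{\ell\ge0}\Gamma(A\Gamma)^\ell$ is symmetric with row sums at most $2g$. The entries of $A$ are at most $2$, and their sum is at most $4s$. Hence
$$R(\Gamma)_{ab}\le4g^2,\qquad\sum_{a<b}R(\Gamma)_{ab}\le4sg^2.\tag{7}$$

**Step 4: proof of (a).** Draw $H\in\mathcal H$ one link at a time. Each link is uniform among the pairs that keep the graph simple, keep degrees at most $k$, and join distinct blocks. Its sign is uniform.

At most $2s/k\le N/2$ ports ever reach degree $k$. Every other port has at least $N/2-u-k\ge N/4$ possible partners. So each step has at least $N^2/16$ choices.

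Let $H'$ be an independent copy, and reveal the $2s$ links of $H+H'$ in order. Put $\lambda=4n\gamma^2$ and $\lambda'=4n\gamma'^2$. By (7), at each step we can write $n|\Delta|=\lambda x$ and $n\Delta'=\lambda'x'$, where $x,x'\in[0,1]$ have conditional means at most $16s/N^2$. After averaging over the new sign, $e^{n\mathcal E+n\mathcal L}$ is multiplied by $\cosh(\lambda x)e^{\lambda'x'}$. By convexity,
$$\cosh(\lambda x)e^{\lambda'x'}\le1+x(\cosh\lambda-1)e^{\lambda'}+x'(e^{\lambda'}-1).$$
It follows, for both $H$ and $H+H'$, that
$$\mathbb Ee^{n\mathcal E+n\mathcal L}\le\exp\Big(\frac{32s^2}{N^2}\big(e^{\lambda'}\cosh\lambda-1\big)\Big)\le e^{0.16}<1.2.$$
By (5), $\mathbb EZ(H)^n\ge0.8$ and $\mathbb EZ(H+H')^n\le1.2$.

Finally, reweight the law of $H$ by $Z(H)^n$. That is, set $\bar Q=\mathbb E[Z(H)^nQ_H^{\otimes n}]/\mathbb EZ(H)^n$. Then
$$1+\chi^2(\bar Q\|P^{\otimes n})=\frac{\mathbb EZ(H+H')^n}{(\mathbb EZ(H)^n)^2}\le\frac{1.2}{0.64}<2.$$

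**Step 5: proof of (b).** We have
$$\mathrm{KL}(Q_H\|P)\le\log\mathbb E_P[Q_H^2/P^2]=\log Z(H+H)-2\log Z(H).$$
By (6), $\log Z(H+H)$ is at most $\mathcal E+\mathcal L$ evaluated on $H+H$ with all signs positive. By Step 3, this is at most $8s(\gamma^2+\gamma'^2)$.

Each link has $\mathbb E_P\psi_e=1$ and $\mathbb E_P(\psi_e-1)^2\le(t^2+t'^2)q^2\le\gamma^2+\gamma'^2$. Jensen's inequality and the bound $\log\psi\ge(\psi-1)-(\psi-1)^2/\psi$ give
$$\log Z(H)\ge\sum_{e\in H}\mathbb E_P\log\psi_e\ge-s(\gamma^2+\gamma'^2)/\min\psi.$$
Since $\min\psi\le1$, part (b) follows. ∎

### B.4 Proof of Theorem 3

Let $P$ consist of $\lfloor p/2d\rfloor$ copies of the link widget of §D.2, with the remaining nodes isolated. For large $K$ there are $N\ge p/5$ ports. Hence $s\le kN/4$ and $u+k\le N/4$.

Put $\varrho=e^{-2\beta(d-9k)}$. Since $d\ge36k$, we have $\varrho\le e^{-3\beta d/2}$, and so $\alpha d\varrho\le e^{-\beta d}$. Proposition 14 gives
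$$t\le4\alpha e^{4\alpha},\qquad t'\le\min\{4\alpha,8\alpha^2\}e^{4\alpha},\qquad(1+t)(1+t')\le e^{8\alpha}.$$
It follows that $\zeta e^{4\alpha}\le64\varrho$, and that
$$\gamma\le C\alpha\varrho,\qquad\gamma'\le C\alpha\varrho\big(\min\{1,\alpha\}+e^{-\beta d}\big).\tag{8}$$
In particular $k(\gamma+\gamma')\le Ck/d\le1/4$, so Lemma 6 applies.

**Membership in $\mathcal I$.** For $K\ge512$,
$$kt'q\le512k\alpha^2\varrho\le\alpha e^{-\beta d}\le1/2.$$
By Proposition 14, each $Q_H$ with $H\in\mathcal H$ is therefore an Ising model. It has $4s$ new edges of weight $\pm\alpha$. Its edges inside cells have weights in $[\alpha,\alpha+kt'q]\subseteq[\alpha,\beta]$. Hubs have degree $2u\le d$, and cell nodes have degree at most $r+1+2k=d$. So $Q_H\in A_s(P)$.

**GoF.** By (8), the hypothesis of Lemma 6(a) holds whenever $n\le c(\alpha\varrho)^{-2}\log(1+p^2/s^2)$. This gives the first bound.

The last assertion of the theorem needs proof only for $s\ge p$. If $\beta d\ge\log d$, then (8) gives $\gamma'\le C\alpha\varrho e^{\beta k}/k$. Take $n\le c(\alpha\varrho)^{-2}e^{-2\beta k}p/s$. Then $n\gamma^2\le Cc\,p/s$ and $n\gamma'^2\le Cc\,p^2/s^2$. Since $\cosh x\le1+x^2$ on $[0,1]$, the hypothesis of Lemma 6(a) holds for small $c$.

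**EoF.** Draw $H$ as in Step 4, but with all signs positive. Each step lands in a fixed set of $s$ pairs with conditional probability at most $16s/N^2$. So we may take $\vartheta=64s/N^2$ in Lemma 10. By Lemma 6(b) and Proposition 14, we may take $\kappa=C\alpha^2\varrho^2e^{4\alpha}$. Since $p^2/s\ge20K^2$, we have $\vartheta\le1/16$ and $\log(1/\vartheta)\ge\frac12\log(p^2/s)$. The bound follows. ∎

## C Appendix to §4

### C.1 Proof of the Lower Bound

Let $P$ be uniform. Use the ports $D_a=X_a$, so that $N=p$ and $u=q=\bar q=1$. With $t=\tanh\alpha$ and $t'=0$, a link is an Ising edge of weight $\pm\alpha$.

Take $k=\lceil4s/p\rceil\le d/4$. Then $k\alpha\le1/64$, $\gamma\le9\alpha$ and $\gamma'=0$, so Lemma 6 applies. Because $\cosh\lambda-1\le(e^\lambda-1)^2/2$ for $\lambda\ge0$, the hypothesis of part (a) holds when $4n\gamma^2\le\log(1+p/(10s))$. ∎

### C.2 Proof of Achievability

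Bounds on the operator norm of the following matrix are known [AKPS19]. We need a bound on its row sums.

**Lemma 12.** *Suppose $\sum_j|\theta_{ij}|\le1/16$ for all $i$. Let $V$ be the covariance matrix of $(X_iX_j)_{i<j}$ under $P_\theta$. Then every row of $V-I$ has $\ell_1$ norm at most $1/2$.*

*Proof.* Write $x_S=\prod_{i\in S}x_i$. For $f=\sum_Sf_Sx_S$, set $\|f\|=\sum_S2^{|S|}|f_S|$. This norm is submultiplicative. By the power series of $\tanh$, the function $\phi_i=\tanh(\sum_j\theta_{ij}x_j)$ therefore satisfies $\|\phi_i\|\le\tau:=\tan(1/8)<0.13$.

Let $\partial_ig$ be the coefficient of $x_i$ in a multilinear polynomial $g$. If $f$ does not involve $x_i$, then conditioning on the other spins gives
$$\mathrm{Cov}(fX_i,g)=\mathrm{Cov}(f\phi_i,g)+\mathbb E[f(1-\phi_i^2)\partial_ig].\tag{9}$$

Let $g$ be homogeneous, with coefficients in $[-1,1]$. Put $B=\max_S2^{-|S|}|\mathrm{Cov}(X_S,g)|$, so that $|\mathrm{Cov}(f,g)|\le B\|f\|$ for every $f$. Apply (9) with $f=x_{S\setminus i}$ for some $i\in S$.

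- If $g$ is linear, we get $B\le(\tau B+1)/2$, so $B\le1$. Since $\mathbb Eg=0$, this means $|\mathbb E[fg]|\le\|f\|$ for every $f$.
- If $g$ is quadratic, then $\partial_ig$ is linear. We get $B\le(\tau B+1+\tau^2)/2$, so again $B\le1$.

For quadratic $g$, two applications of (9) give
$$\mathrm{Cov}(X_iX_j,g)-g_{ij}=\mathrm{Cov}(X_j\phi_i,g)-\mathbb E[X_j\phi_i^2\partial_ig]+\mathbb E[\phi_j\partial_ig]-g_{ij}\mathbb E\phi_j^2.$$
The right side has modulus at most $3\tau+3\tau^2<1/2$. Maximising over $g$ proves the lemma. ∎

**Separation.** For $e=\{i,j\}$, let $\mu_e=\mathbb E_Q[X_iX_j]-\mathbb E_P[X_iX_j]$. The matrix $V$ is the Jacobian of the map from weights to correlations. Hence $\mu=\bar V(\theta^Q-\theta^P)$, where $\bar V$ is the average of $V$ along the segment from $\theta^P$ to $\theta^Q$.

By Lemma 12, symmetry and interpolation, $\bar V-I$ has norm at most $1/2$ on every $\ell_r$. So every $Q\in A_s(P)$ satisfies
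$$\nu:=\|\mu\|_r\ge\nu_0:=\alpha s^{1/r}/2.$$

**The test.** Let $r$ be the least even integer that is at least $\max\{2,\log(p/s)\}$. With $C_1$ a large constant, put
$$b=\frac{(p/s)^{2/r}}{\alpha^2}=\frac{p^{2/r}}{4\nu_0^2},\qquad m=\lceil C_1b\rceil.$$
Take $r$ batches of $m$ samples. Since $b\ge1$, the total is $rm\le C\alpha^{-2}\log(1+p/s)$.

Let $\hat\mu^{(l)}$ be the empirical estimate of $\mu$ from batch $l$, and let $\hat\mu$ be the estimate from all samples. The test rejects if
$$\|\hat\mu\|_\infty\ge\nu_0/8\qquad\text{or}\qquad T:=\sum_e\prod_{l=1}^r\hat\mu_e^{(l)}\ge\nu_0^r/2.$$

We have $rm\nu_0^2\ge C_1rp^{2/r}/4\ge(C_1/2)\log p$. By Hoeffding's inequality and a union bound, $\|\hat\mu-\mu\|_\infty<\nu_0/8$ with probability at least $15/16$.

Next, $\mathbb ET=\|\mu\|_r^r$ and $\mathbb ET^2=\sum_{e,f}(\mu_e\mu_f+V_{ef}/m)^r$, where $V$ is evaluated at $Q$. For $j\ge1$, the symmetric matrix $(|V_{ef}|^j)$ has row sums at most $3/2$. Therefore, with $0^0=1$,
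$$\mathrm{Var}\,T\le\frac32\sum_{j=1}^r\binom rjm^{-j}\sum_e\mu_e^{2r-2j}.\tag{10}$$

**Under the null.** Here $\mu=0$, and (10) gives $\mathrm{Var}\,T\le p^2m^{-r}\le\nu_0^{2r}(4/C_1)^r$. By Chebyshev's inequality, the total false alarm probability is at most $1/8$ for large $C_1$.

**Under an alternative.** If $\|\mu\|_\infty\ge\nu/4$, the first condition rejects with probability at least $15/16$. Otherwise we claim that
$$\sum_e\mu_e^{2r-2j}\le\nu^{2r}4^{-r}(64b)^j\qquad(1\le j\le r).$$
For $j\le r/2$, the sum is at most $\nu^r(\nu/4)^{r-2j}$, and $\nu^{-2}\le4b$. For $j>r/2$, Hölder's inequality bounds the sum by $\nu^{2r-2j}p^{2j/r}\le\nu^{2r}(4b)^j$, and $16^j\ge4^r$. This proves the claim.

For $C_1\ge64$, (10) now gives $\mathrm{Var}\,T\le96\nu^{2r}/C_1$. By Chebyshev's inequality, $T\ge\nu^r/2\ge\nu_0^r/2$ with probability at least $7/8$ once $C_1$ is large. The risk is thus at most $1/4$, which completes the proof of Theorem 7. ∎

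## D Widgets

Both widgets are blocks in the sense of §3.1.

### D.1 The Switch

Take $r=d-1$ hubs and $u=\lfloor d/4\rfloor$ cells. A cell has nodes $1,2,3,4$ and edges $\{1,2\},\{3,4\}$ of weight $\alpha$. *Switching* the cell replaces these by edges $\{1,4\},\{2,3\}$ of the same weight. All degrees are at most $d$, and there are fewer than $2d$ nodes.

Let $P$ be the unswitched block, and let $Q_S$ have the cells in $S$ switched.

**Proposition 13.** *With $\kappa=2^{10}\sinh^2(2\alpha)e^{-4\beta(d-1)}$,*
$$\mathbb E_P[Q_SQ_{S'}/P^2]\le(1+\kappa)^{|S\cap S'|}.$$
*If $|S|=1$, then $d_{\rm TV}(P,Q_S)\le2^8e^{-4\beta(d-1)}$.*

*Proof.* Switched or not, a cell has partition function
$$z(M)=(2e^\alpha\cosh2\beta M+2e^{-\alpha})^2.$$
So the hubs have the same law in all these models. We have $r/u\le6$ and $z(r)\ge e^{2\alpha+4\beta(d-1)}$.

Switching lowers the exponent of a cell configuration by $\alpha(x_1-x_3)(x_2-x_4)$. This is non-zero on only four configurations. Each has total spin zero, so the field does not affect its weight. Two of them have weight $e^{2\alpha}$ and two have weight $e^{-2\alpha}$, and switching exchanges these values.

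Given the hubs, the likelihood ratios of the switched cells are independent under $P$. Each has mean $1$ and second moment
$$1+\frac{16\sinh^2(2\alpha)\cosh(2\alpha)}{z(M)}.$$
Raise this to the power $|S\cap S'|$, expand, and apply Lemma 5 to each term. This gives the first claim.

For the second claim, the two laws agree outside those four configurations of the switched cell. Their total probability is $4\cosh(2\alpha)\,\mathbb E[1/z(M)]$, and Lemma 5 bounds this as stated. ∎

### D.2 The Link

Take $r=d-1-2k$ hubs and $u=\lfloor d/2\rfloor$ cells. A cell is a pair of nodes $a,a'$ joined with weight $\alpha$, and its port is $D_a=(X_a-X_{a'})/2$.

**Proposition 14.** *Disjoint copies of this block form a port system with $\bar q=8e^{-2\beta r}$. There are $0\le t\le\sinh4\alpha$ and $0\le t'\le\cosh4\alpha-1$ such that multiplying by the factor (1) has the following effect, up to normalisation:*

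- *it adds four edges of weight $\pm\alpha$ between the cells $a$ and $b$;*
- *it raises the weight inside each of these two cells by some $\delta\ge0$.*

*If $t'q\le1/2$, then $\delta\le t'q$ and $\min\psi\ge e^{-4\alpha}/4$.*

*Proof.* Exchanging $a$ and $a'$ preserves the model and negates only $D_a$. Given the hubs, $D_a\ne0$ with probability $2e^{-\alpha}/z(M)$, where
$$z(M)=2e^\alpha\cosh2\beta M+2e^{-\alpha}.$$
Since $r\le2u$ and $z(r)\ge e^{2\beta r}$, Lemma 5 gives the stated value of $\bar q$.

By the intermediate value theorem, there is a $t'\in(0,1/(q(1-q)))$ with
$$t'=(\cosh4\alpha-1)\big(1-t'q(1-q)\big)^2.$$
Define
$$w_0=1+t'q^2,\qquad w=1-t'q/w_0,\qquad t=w_0w^2\sinh4\alpha.$$
Then $w_0w=1-t'q(1-q)\in(0,1)$ and $w\in(0,1)$, which gives the bounds on $t$ and $t'$. The identity
$$(1+t'q^2)\big(1+t'(1-q)^2\big)=\big(1-t'q(1-q)\big)^2+t'$$
shows that $w_0w^2\cosh4\alpha=1+t'(1-q)^2$. Checking the three cases $D_a^2+D_b^2\in\{0,1,2\}$, we obtain
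$$\psi_e=w_0\,w^{D_a^2+D_b^2}\exp(4\sigma_e\alpha D_aD_b).$$

Here $4D_aD_b=(X_a-X_{a'})(X_b-X_{b'})$ supplies the four new edges. Since $D_a^2=(1-X_aX_{a'})/2$, the factor $w^{D_a^2}$ raises the weight of $\{a,a'\}$ by $\delta=\frac12\log(1/w)$. The last two claims follow from $w\ge1-t'q\ge1/2$. ∎
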